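\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\KL}{\mathbb{D}}
\newcommand{\Msg}{\mathrm{Msg}}
\newcommand{\Dec}{\mathrm{Dec}}

\begin{document}
\title{A Short Proof of the Capacity Region for\\ Plausible Deniability over Broadcast Channels}
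\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bakshi and Prabhakaran determined the rates at which one can communicate over a broadcast channel while remaining able to give a coercive eavesdropper a false but plausible message. We give a short, self-contained proof of this Message Deniability theorem, with the original divergence criterion and cardinality bounds. One application of Jensen's inequality to a random codebook yields both reliability and strong secrecy, and an identity for mixtures turns secrecy into plausibility. The converse needs only a crude continuity bound and the classical single-letterisation. We use no typical sets and quote no coding theorem. The same lemmas treat Transmitter and Receiver Deniability together. For the former, this repairs a step in the original converse. For the latter, it shows that the known achievable region for physically degraded channels is the capacity region.
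\end{abstract}

\section{Introduction}
A secret that is safe from an eavesdropper need not be safe from an interrogator. An authority that has overheard part of a transmission may order the sender to disclose the message, and then check the answer against what it overheard. The sender needs a false answer that survives this check, and must find one without knowing what was overheard.

Bakshi and Prabhakaran~\cite{BP} formalised this requirement as \emph{plausible deniability}. Their main theorem gives, for every discrete memoryless broadcast channel, the exact tradeoff between the rate of the message and the entropy of the false answer. The aim of this paper is to prove that theorem briefly and from first principles. We begin with the work on which the proof draws.

\subsection{Related notions}
\subsubsection{Deniability}
Deniable encryption is due to Canetti \emph{et al.}~\cite{CDNO}, who consider a computationally bounded adversary. In~\cite{BP} the adversary is limited only by her channel, and she may ask for the message, the transmitted codeword, or the received vector. That paper states the capacity region in the first two cases, and an inner bound for physically degraded channels in the third. We know of no later proof of these results.

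\subsubsection{Information theoretic secrecy}
The scheme of~\cite{BP} is a superposition code for the broadcast channel with confidential messages~\cite{Wyner,CK78}. It requires strong secrecy, meaning that the unnormalised leakage vanishes. The proof of this property is omitted in~\cite[Lemma~1]{BP}, where the reader is asked to adapt the arguments of~\cite{CK11,BL,MH}. The single-letterisation and the cardinality bounds in the converse follow Csisz\'ar and K\"orner~\cite{CK78}, and so do ours.

\subsubsection{Random coding through Jensen's inequality}
Averaging over the unsent codewords inside a logarithm is a known way to prove secrecy; see Hayashi~\cite{Hayashi} and Hou and Kramer~\cite{HK}. Yassaee, Aref and Gohari~\cite{YAG} use the same kind of averaging to bound decoding errors. These are the sources of our Lemma~\ref{lem:codebook}. The closest is~\cite{HK}, which treats the wiretap channel with a typicality decoder and a separate secrecy estimate, and states the broadcast version without proof.

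\subsection{Our work}
\subsubsection{The argument}
We keep the scheme of~\cite{BP}, including its idea of occasionally encoding a wrong message, and replace the analysis. There are three simplifications.
\begin{itemize}
\item \emph{One estimate gives reliability and secrecy.} A random codebook of $K$ words conveys $\min\{\log K,nI\}-o(1)$ nats, where $I$ is the single-letter mutual information and the rate differs from $I$. Below $I$ this is reliability, and above $I$ it gives strong secrecy by the chain rule. We apply it to three parts of one codebook, in place of the strong secrecy theorems used in~\cite{BP}.
\item \emph{One identity gives plausibility.} Secrecy controls a divergence whose arguments are in the wrong order. Identity~\eqref{eq:mixture} reverses them, and replaces Lemma~6 and Corollary~1 of~\cite{BP}.
\item \emph{The converse uses plausibility once.} The two estimates of~\cite[Lemma~2]{BP} are replaced by Lemma~\ref{lem:continuity}, whose proof is a single display, and by the fact that the uniform law has maximal entropy.
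\end{itemize}
As a by-product, one further argument settles the other two settings of~\cite{BP}. To our knowledge, the converse for Receiver Deniability is new.

\subsubsection{Organization of this paper}
Sections~\ref{sec:formulation} and~\ref{sec:results} give the model and the theorems. Section~\ref{sec:message} contains the whole proof of the main theorem. Section~\ref{sec:codeword}, on which that proof does not depend, treats Transmitter and Receiver Deniability. Section~\ref{sec:conclusion} concludes.

\section{Problem Formulation}\label{sec:formulation}
\subsection{Notation}
Alphabets are finite and logarithms are natural. Boldface letters are vectors of length $n$, and $Y^i=(Y_1,\dots,Y_i)$, $Z_i^n=(Z_i,\dots,Z_n)$. We write $P$ for single-letter laws, $P^n$ for their memoryless extensions, and $Q$ for laws induced by a code. The Kullback--Leibler divergence is $\KL(\cdot\|\cdot)$.

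The variational distance $\tau$ of two laws is half their $\ell_1$ distance. The expectations of a $[0,c]$-valued function under the two laws differ by at most $c\tau$. Besides the basic properties of entropy and Fano's inequality, we use the following facts.
\begin{itemize}
\item \emph{Pinsker's inequality:} two laws with divergence at most $\delta$ have $\tau\le\sqrt{\delta/2}$.
\item \emph{Carath\'eodory's theorem:} a convex combination of points in an affine space of dimension $d$ is a convex combination of at most $d+1$ of them.
\item If $\hat A$ is the most likely value of $A$ given $B$, then
\begin{equation}\label{eq:map}
\Pr(\hat A\ne A)\le H(A|B),
\end{equation}
because $1-\max_a p(a)\le-\log\max_a p(a)\le H(p)$ for every law $p$.
\end{itemize}

\subsection{Channel model}
The model is that of~\cite{BP}. Charlie holds a message $M$, uniform on a set $\cM$, and hands it to Alice. She sends $\bX$ over a memoryless channel $P_{YZ|X}$. Bob receives $\bY$ and the eavesdropper Judy receives $\bZ$. Alice, Bob and Charlie each have independent private randomness.

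\subsection{Codes and Faking Procedures}
A code consists of a stochastic encoder from $M$ to $\bX$ and a decoder $\Dec(\bY)$. Judy demands a variable $\bW$, from which she reads off a message $\Msg(\bW)$. There are three settings.
\begin{itemize}
\item \emph{Message deniability:} she asks Charlie for $\bW=M$, and $\Msg$ is the identity.
\item \emph{Transmitter deniability:} she asks Alice for $\bW=\bX$, and $\Msg(\bX)$ is a most likely message given $\bX$.
\item \emph{Receiver deniability:} she asks Bob for $\bW=\bY$, and $\Msg=\Dec$.
\end{itemize}
A faking procedure computes an answer $\bF$, in the alphabet of $\bW$, from $\bW$ and the private randomness of the party who is asked. In the first setting we write $F$ for the answer, and $F-M-(\bX,\bY,\bZ)$ is a Markov chain.

\subsection{Reliability and plausible deniability}
A code is \emph{$(\epsilon,R)$-reliable} if $\log|\cM|=nR$ and $\Pr(\Dec(\bY)\ne M)\le\epsilon$. A faking procedure is \emph{$(\delta,D)$-plausibly deniable} if
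\[
\KL(Q_{\bF\bZ}\|Q_{\bW\bZ})\le\delta\qquad\text{and}\qquad H(\Msg(\bF)|\bW)=nD.
\]

\subsection{Capacity regions}
A pair with $0\le D\le R$ is \emph{achievable} if, for all $\epsilon,\delta>0$ and all large $n$, there are an $(\epsilon,R')$-reliable code and a $(\delta,D')$-plausibly deniable faking procedure with $R'\ge R$ and $D'\ge D$. The closures of the sets of achievable pairs in the three settings are $\cR_m$, $\cR_{\mathbf x}$ and $\cR_{\mathbf y}$.

\begin{remark}
Every code has $D'\le R'$. Since $R'$ may exceed $R$, the restriction to $D\le R$ is a convention, and it is implicit in the statements of~\cite{BP}. Without it, our proofs give the regions below with the constraint $D\le R$ deleted.
\end{remark}

\section{Main Results}\label{sec:results}
For random variables forming a Markov chain $V-U-X-(Y,Z)$, put
\[
\Delta=I(U;Y|V)-I(U;Z|V).
\]
The main theorem is~\cite[Theorem~1]{BP}. We prove it in Section~\ref{sec:message}.

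\begin{theorem}[Message Deniability]\label{thm:message}
A pair $(R,D)$ lies in $\cR_m$ if and only if
\[
0\le R\le I(V;Y)+\Delta,\qquad 0\le D\le\min\{R,\Delta\}
\]
for some chain $V-U-X-(Y,Z)$ with $|\mathcal V|\le|\cX|+2$ and $|\mathcal U|\le(|\cX|+1)(|\cX|+2)$.
\end{theorem}

The next two theorems are proved in Section~\ref{sec:codeword}. The first is~\cite[Theorem~2]{BP}, and the ``if'' part of the second is~\cite[Theorem~3]{BP}.

\begin{theorem}[Transmitter Deniability]\label{thm:tx}
A pair $(R,D)$ lies in $\cR_{\mathbf x}$ if and only if
\begin{equation}\label{eq:region}
0\le R\le I(X;Y),\qquad 0\le D\le\min\{R,I(X;Y|A)\}
\end{equation}
for some $(A,X)$ with $A-X-(Y,Z)$, $X-A-Z$ and $|\mathcal A|\le|\cX|$.
\end{theorem}

\begin{theorem}[Receiver Deniability]\label{thm:rx}
Suppose that the channel is physically degraded, that is, $P_{YZ|X}=P_{Y|X}P_{Z|Y}$. A pair $(R,D)$ lies in $\cR_{\mathbf y}$ if and only if~\eqref{eq:region} holds for some $(A,X)$ with $A-Y-(X,Z)$ and $Y-A-Z$.
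\end{theorem}

\section{Message Deniability}\label{sec:message}
\subsection{Codes with a confidential and a leaked part}
We first compute the information conveyed by a random codebook.

\begin{lemma}\label{lem:codebook}
Let $(V,U,B)$ be any random variables, and let $I=I(U;B|V)$. Draw $\bV$ from $P_V^n$, and then draw $\bU(1),\dots,\bU(K)$ independently from $P^n_{U|V}(\cdot|\bV)$. Call this collection of words $\cC$. Let $J$ be uniform on $\{1,\dots,K\}$ and independent of $\cC$, and let $\bB$ be the output of $P^n_{B|UV}$ on input $(\bU(J),\bV)$. Suppose that $r_n=\frac1n\log K\to r$. Then:
\begin{enumerate}
\item[(a)] $I(J;\bB|\cC)\le nI$;
\item[(b)] if $r<I$, then $H(J|\bB,\cC)\to0$;
\item[(c)] if $r>I$, then $nI-I(J;\bB|\cC)\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The triple $(\bV,\bU(J),\bB)$ has law $P^n_{VUB}$. Hence $I(J;\bB|\cC)\le H(\bB|\bV)-H(\bB|\bU(J),\bV)=nI$, which is~(a).

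Put $\Lambda_j=P^n(\bB|\bU(j),\bV)/P^n(\bB|\bV)$ and $\Lambda=\Lambda_J$. Given $(J,\bV,\bU(J),\bB)$, each unsent word still has law $P^n_{U|V}(\cdot|\bV)$, so each $\Lambda_j$ with $j\ne J$ has conditional mean $1$. By Jensen's inequality,
\[
I(J;\bB|\cC)=\E\log\frac{K\Lambda}{\sum_j\Lambda_j}\ \ge\ \E\log\frac{K\Lambda}{K+\Lambda}.
\]
Subtracting this from $H(J)=\log K$ and from $nI=\E\log\Lambda$ gives
\[
H(J|\bB,\cC)\le\E\log(1+K/\Lambda),\qquad nI-I(J;\bB|\cC)\le\E\log(1+\Lambda/K).
\]
Now $\log\Lambda$ is a sum of $n$ independent copies of $\imath=\log\frac{P(B|U,V)}{P(B|V)}$, which takes finitely many values and has mean $I$. For $0<\rho\le1$ we have $\rho\log(1+x)\le\log(1+x^\rho)\le x^\rho$. So the two right-hand sides are at most
\[
\rho^{-1}\bigl(\E\,e^{\pm\rho(r_n-\imath)}\bigr)^n,
\]
with the upper sign for the first. Under the hypothesis of~(b) or~(c) respectively, $\E\,e^{\pm\rho(r-\imath)}$ equals $1$ at $\rho=0$ and has negative derivative there. It is therefore less than $1$ for some small $\rho$, and the bound tends to $0$.
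\end{proof}

The code has a leaked index $T$, a confidential index $S$ and a dummy index $L$.

\begin{lemma}\label{lem:code}
Let $V-U-X-(Y,Z)$ and $0<\eta<\Delta/2$, and put
\[
r_T=I(V;Y)-\eta,\qquad r_S=\Delta-2\eta,\qquad r_L=I(U;Z|V)+\eta.
\]
Let $T,S,L$ be independent and uniform on sets of sizes $\lceil e^{nr_T}\rceil$, $\lceil e^{nr_S}\rceil$, $\lceil e^{nr_L}\rceil$. There are stochastic encoders from $(T,S,L)$ to $\bX$ for which
\[
\beta_n:=H(T,S,L|\bY)+I(S;T,\bZ)\to0.
\]
\end{lemma}

\begin{proof}
Draw words $\bV(t)$ independently from $P_V^n$, and then words $\bU(t,s,l)$ independently from $P^n_{U|V}(\cdot|\bV(t))$. Let $\cC$ be the whole codebook. The encoder passes $\bU(T,S,L)$ through $P^n_{X|U}$. We apply Lemma~\ref{lem:codebook} to three parts of $\cC$.

\emph{The words $\bV(t)$.} Given only these words and $T$, the vector $\bY$ is the output of $P^n_{Y|V}$ on input $\bV(T)$. Apply~(b) with $(\text{constant},V,Y)$ in place of $(V,U,B)$. Since further conditioning reduces entropy,
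\[
H(T|\bY,\cC)\to0.
\]
(If $r_T\le0$, then $T$ is constant and this is trivial.)

\emph{The words with a given $t$.} Given $T=t$, the words $\bV(t)$ and $\bU(t,\cdot,\cdot)$ form a codebook as in Lemma~\ref{lem:codebook}. Given these words, the rest of $\cC$ is independent of the indices and the outputs. The rate is $r_S+r_L<I(U;Y|V)$, so~(b) with $B=Y$ and~(a) with $B=Z$ give
\[
H(S,L|T,\bY,\cC)\to0,\qquad I(S,L;\bZ|T,\cC)\le nI(U;Z|V).
\]

\emph{The words with a given $(t,s)$.} In the same way, $\bV(t)$ and $\bU(t,s,\cdot)$ form a codebook of rate $r_L>I(U;Z|V)$, so~(c) gives
\[
I(L;\bZ|T,S,\cC)=nI(U;Z|V)-o(1).
\]

By the chain rule, $H(T,S,L|\bY,\cC)\to0$ and
\[
I(S;T,\bZ|\cC)=I(S,L;\bZ|T,\cC)-I(L;\bZ|T,S,\cC)\to0.
\]
For each $n$, fix a value of $\cC$ at which the sum of these two quantities is at most its average.
\end{proof}

\subsection{Proof of achievability in Theorem~\ref{thm:message}}
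Pairs $(R,0)$ with $R\le I(X;Y)$ lie in the capacity region in all three settings. Indeed, Lemma~\ref{lem:codebook}(b) and~\eqref{eq:map} give reliable codes at all rates below $I(X;Y)$, and one may answer truthfully. This covers $\Delta=0$, since $I(V;Y)\le I(X;Y)$.

Suppose that $\Delta>0$. Fix $\alpha\in(0,1)$, take the encoder of Lemma~\ref{lem:code}, and let the message be $M=(T,S)$.
\begin{itemize}
\item Alice sets $\tilde S=S$, except that with probability $\alpha$ she discards $S$ and draws $\tilde S$ afresh, uniformly. She draws $L$ and encodes $(T,\tilde S,L)$.
\item Bob outputs the most likely value of $(T,\tilde S)$.
\item Charlie's false answer is $F=(T,S')$, where $S'$ is a fresh uniform index.
\end{itemize}
The message rate is at least $I(V;Y)+\Delta-3\eta$, and $H(F|M)=H(S')\ge n(\Delta-2\eta)$. The triple $(T,\tilde S,L)$ is uniform whether or not Alice discards $S$, so Lemma~\ref{lem:code} applies to it. By~\eqref{eq:map}, the error probability is at most $\alpha+\beta_n$.

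Let $Q_0$ be the law of $(T,\tilde S,\bZ)$ and $Q_1$ the law of $(T,S',\bZ)=(F,\bZ)$. Then $\KL(Q_0\|Q_1)=I(\tilde S;T,\bZ)\le\beta_n$. The true pair $(M,\bZ)$ has law $Q_0$ when Alice keeps $S$, and law $Q_1$ when she discards it. Its overall law is therefore $Q=(1-\alpha)Q_0+\alpha Q_1$. Expanding the logarithms gives the standard compensation identity (see~\cite{Topsoe})
\begin{equation}\label{eq:mixture}
(1-\alpha)\KL(Q_0\|Q_1)=(1-\alpha)\KL(Q_0\|Q)+\alpha\KL(Q_1\|Q)+\KL(Q\|Q_1).
\end{equation}
All terms are nonnegative, so
\[
\KL(Q_{F\bZ}\|Q_{M\bZ})=\KL(Q_1\|Q)\le\beta_n/\alpha.
\]
Given $\epsilon,\delta\in(0,1)$, take $\alpha=\epsilon/2$. For all large $n$ the error is at most $\epsilon$ and the divergence is at most $\delta$. Letting $\eta\to0$ shows that every pair in the theorem lies in $\cR_m$.\hfill$\square$

\subsection{Proof of converse in Theorem~\ref{thm:message}}
We need only a crude form of the continuity of conditional entropy (compare~\cite{AF}).

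\begin{lemma}\label{lem:continuity}
If $(A,B)$ and $(A',B')$ have laws on $\mathcal A\times\cB$ at variational distance at most $\tau$, then
\[
H(B'|A')\le H(B|A)+\log2+\tau\log(2|\cB|).
\]
\end{lemma}

\begin{proof}
Let $q(b|a)=\frac12P_{B|A}(b|a)+\frac1{2|\cB|}$, where $P_{B|A}(\cdot|a)$ is any law if $P_A(a)=0$. Then $-\log q$ takes values in $[0,\log(2|\cB|)]$. By nonnegativity of divergence,
\[
H(B'|A')\le\E[-\log q(B'|A')]\le\E[-\log q(B|A)]+\tau\log(2|\cB|).
\]
The last expectation is at most $H(B|A)+\log2$, because $q\ge\frac12P_{B|A}$.
\end{proof}

\begin{proof}[Proof of the converse]
Let $(R,D)$ be achievable, and take a sequence of schemes with $n\to\infty$ and $\epsilon,\delta\to0$. Fano's inequality gives $\log|\cM|=O(n)$ and $H(M|\bY)=o(n)$. By Pinsker's inequality, the laws of $(F,\bZ)$ and $(M,\bZ)$ are at distance $\tau\to0$. The chain $F-M-\bZ$ and Lemma~\ref{lem:continuity} give
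\begin{equation}\label{eq:leak}
I(M;\bZ|F)=H(\bZ|F)-H(\bZ|M)=o(n).
\end{equation}
Since $M$ is uniform, $H(F)\le H(M)$, and so $H(F|M)\le H(M|F)$. Therefore
\begin{equation}\label{eq:multi}
\begin{aligned}
nD&\le H(M|F)\le I(M;\bY|F)+o(n),\\
nR&\le H(M)\le I(F;\bY)+I(M;\bY|F)+o(n).
\end{aligned}
\end{equation}

\emph{Single letters.} Let $J$ be an independent uniform index in $\{1,\dots,n\}$, and put
\[
V=(J,F,Y^{J-1},Z_{J+1}^n),\qquad U=(V,M),\qquad (X,Y,Z)=(X_J,Y_J,Z_J).
\]
The channel is memoryless, so $V-U-X-(Y,Z)$. For any $A$, the differences $H(Y^i,Z_{i+1}^n|A)-H(Y^{i-1},Z_i^n|A)$ telescope to give
\[
H(\bY|A)-H(\bZ|A)=\sum_{i=1}^n\bigl[H(Y_i|A,Y^{i-1},Z_{i+1}^n)-H(Z_i|A,Y^{i-1},Z_{i+1}^n)\bigr].
\]
Subtracting the case $A=(F,M)$ from the case $A=F$ yields $I(M;\bY|F)-I(M;\bZ|F)=n\Delta$. Also $I(F;\bY)\le nI(V;Y)$, because $H(\bY)\le nH(Y)$ and $H(\bY|F)\ge nH(Y|V)$. With~\eqref{eq:leak} and~\eqref{eq:multi}, this gives
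\begin{equation}\label{eq:single}
D\le\Delta+o(1),\qquad R\le I(V;Y)+\Delta+o(1).
\end{equation}

\emph{Cardinalities.} Let $\phi(p)$ be the value of $H(Y)-H(Z)$ when $X$ has law $p$. Then $\Delta=\sum_vP_V(v)\Delta_v$, where
\[
\Delta_v=\phi(P_{X|V=v})-\sum_uP_{U|V}(u|v)\,\phi(P_{X|U=u}).
\]
Keep $P_{X|U}$ fixed and apply Carath\'eodory's theorem twice. First, the points $(P_{X|U=u},\phi(P_{X|U=u}))$ lie in dimension $|\cX|$. So each $P_{U|V}(\cdot|v)$ can be replaced by a law with at most $|\cX|+1$ atoms without changing $P_{X|V=v}$ or $\Delta_v$. Second, the points $(P_{X|V=v},H(Y|V=v),\Delta_v)$ lie in dimension $|\cX|+1$. So $P_V$ can be replaced by a law with at most $|\cX|+2$ atoms without changing $P_X$, $H(Y|V)$ or $\Delta$. This preserves $I(V;Y)$ and leaves at most $(|\cX|+1)(|\cX|+2)$ values of $U$.

The chains on alphabets of these sizes form a compact set, on which $I(V;Y)$ and $\Delta$ are continuous. Passing to a convergent subsequence removes the $o(1)$ terms in~\eqref{eq:single}. Compactness also shows that the region in the theorem is closed, so it contains $\cR_m$.
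\end{proof}

\subsection{Discussions}
The converse uses only $\tau\to0$, while~\eqref{eq:mixture} bounds both $\KL(Q_1\|Q)$ and $\KL(Q\|Q_1)$. Hence $\cR_m$ is the same whether plausibility is measured by variational distance or by divergence in either order. Alice discards $S$ only for the sake of the order used in the definition. If she never did so, a false answer could be impossible given $\bZ$, and that divergence would be infinite.

\section{Transmitter and Receiver Deniability}\label{sec:codeword}
We prove Theorems~\ref{thm:tx} and~\ref{thm:rx} together. Let $W=X$ in the first and $W=Y$ in the second. In both cases, given $(\bW,\bF)$, the vector $\bZ$ has law $P^n_{Z|W}(\cdot|\bW)$.

For reliable codes we have $\Pr(\Msg(\bW)\ne M)\le\epsilon$. For $W=X$, this holds because the best guess from $\bX$ is at least as good as any guess from $\bY$. Thus, by Fano's inequality, $M$ and $\Msg(\bW)$ can be interchanged in an entropy at a cost of $o(n)$ when $\epsilon\to0$.

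\subsection{Zero Information Variables}
Let $g(w)=P_{Z|W}(\cdot|w)$, viewed as a vector in $\mathbb R^{\cZ}$, and let $G=g(W)$. Up to relabelling, $G$ is the zero-information variable of~\cite{BP}. We apply $g$ to vectors coordinatewise and write $\bG=g(\bW)$.

The choice $A=G$ satisfies the conditions of the theorems. As observed in~\cite{BP}, it is the best choice. For any admissible $A$, the two Markov chains give
\[
g(W)=P_{Z|WA}(\cdot|W,A)=P_{Z|A}(\cdot|A)\quad\text{almost surely},
\]
so $G$ is a function of $A$. If $W'$ is the other one of $X$ and $Y$, then $A-W-W'$ gives
\[
I(W;W'|A)=I(W;W'|A,G)\le I(W,A;W'|G)=I(W;W'|G).
\]
It therefore suffices to prove both theorems with $A=G$.

\subsection{Proof of achievability in Theorems~\ref{thm:tx} and~\ref{thm:rx}}
Pairs with $D=0$ have already been treated, so assume that $I(X;Y|G)>0$. Apply Lemma~\ref{lem:code} to the channel from $X$ to $(Y,G)$, with $G$ as the eavesdropper's output and $U=X$. Take $V=G$ if $W=X$, and take $V$ constant if $W=Y$. In both cases
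\[
\Delta=I(X;Y|G),\qquad r_T+r_S+r_L=I(X;Y)-2\eta.
\]
Use the whole triple $M=(T,S,L)$ as the message. By~\eqref{eq:map}, Bob decodes it with error at most $\beta_n$.

Draw $\bF$ from $Q_{\bW|\bG}(\cdot|\bG)$ with fresh randomness. Given $\bG$, the vectors $\bF$, $\bW$ and $\bZ$ are independent, and the first two have the same law. Hence $Q_{\bF\bZ}=Q_{\bW\bZ}$, and
\[
H(\Msg(\bF)|\bW)=H(\Msg(\bW)|\bG)\ge H(M|\bG)-o(n)\ge H(S|T,\bG)-o(n)\ge n(\Delta-2\eta)-o(n).
\]
Letting $\eta\to0$ completes the proof.\hfill$\square$

\subsection{Proof of converse in Theorems~\ref{thm:tx} and~\ref{thm:rx}}
Take a sequence of schemes with $n\to\infty$ and $\epsilon,\delta\to0$. As before, $\log|\cM|=O(n)$, and the laws of $(\bF,\bZ)$ and $(\bW,\bZ)$ are at distance $\tau\to0$.

We first show that a plausible answer leaves $\bG$ almost unchanged. Let $e_z$ be the unit vector at $z$, and consider the quadratic score~\cite{Brier}
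\[
b(w,z)=\|g(w)-e_z\|_2^2\in[0,2].
\]
Given $(W_i,F_i)$, the vector $e_{Z_i}$ has mean $g(W_i)$. Therefore
\[
\E\|g(F_i)-g(W_i)\|_2^2=\E\,b(F_i,Z_i)-\E\,b(W_i,Z_i)\le2\tau.
\]
Since $g$ takes finitely many values, $\Pr(g(F_i)\ne g(W_i))\le c\tau$ for a constant $c$ that depends only on the channel. Fano's inequality in each coordinate gives $H(g(\bF)|\bW)=o(n)$. Hence
\begin{align*}
nD\le H(\Msg(\bF)|\bW)&\le H(\Msg(\bF)|g(\bF))+o(n)\\
&\overset{(a)}{\le}H(\Msg(\bW)|\bG)+o(n)\\
&\overset{(b)}{\le}I(M;\bY|\bG)+o(n)\\
&\overset{(c)}{\le}I(\bX;\bY|\bG)+o(n).
\end{align*}
Here $(a)$ is Lemma~\ref{lem:continuity}, $(b)$ is Fano's inequality, and $(c)$ follows from the chain $M-\bX-(\bY,\bG)$.

Let $P_X$ be the average of the laws of $X_1,\dots,X_n$. The channel from $X$ to $(Y,G)$ is memoryless, so
\[
I(\bX;\bY|\bG)\le\sum_{i=1}^n\bigl[H(Y_i|G_i)-H(Y_i|X_i,G_i)\bigr]\le nI(X;Y|G).
\]
The last step holds because $H(Y|G)$ is concave and $H(Y|X,G)$ is linear in $P_X$. Likewise $nR\le I(\bX;\bY)+o(n)\le nI(X;Y)+o(n)$. Compactness of the set of input laws removes the error terms and shows that the region is closed.\hfill$\square$

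\subsection{Discussions}
The converse for Transmitter Deniability in~\cite{BP} takes a different route. It uses the last inequality of~\cite[Lemma~4]{BP}, which is stated there without a separate proof and asserts that $H(\bX|\bF,M)$ and $H(\bF|\bX,\Msg(\bF))$ differ by $O(n\sqrt\delta)$. That inequality can fail.

\begin{example}
Let $X$ be a pair of bits, let $Y$ be the first bit, and let $Z$ be constant. Let $M$, $K$ and $M'$ be independent uniform strings of $n$ bits, the last two being Alice's private randomness. She sends $\bX=(M,K)$ and answers $\bF=(M',M)$. Both vectors are uniform, so $\delta=0$. However,
\[
H(\bX|\bF,M)=n\log2,\qquad H(\bF|\bX,\Msg(\bF))=0.
\]
The intermediate bound $nD\le I(\bX;\bY|\bF)+o(n)$ in the proof of~\cite[Lemma~5]{BP} also fails, since $D=\log2$ and $I(\bX;\bY|\bF)=0$.
\end{example}

The proof above avoids this step by conditioning on $\bG$ in place of $\bF$. The statement of Theorem~\ref{thm:tx} needs no change.

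\section{Concluding remarks}\label{sec:conclusion}
The Message Deniability theorem follows from one estimate for random codebooks, one identity for mixtures, and a continuity bound added to the classical converse. The same tools give the capacity region for Transmitter Deniability, and for Receiver Deniability over physically degraded channels.

Our treatment of Receiver Deniability depends on Judy's observation being a memoryless noisy version of Bob's. For other channels, the law of $\bZ$ given $\bY$ depends on the code, and we do not determine the capacity region.

\end{document}
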